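\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\mathscr D}
\newcommand{\Sol}{\mathscr S}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Infinitely many Aharonov--Bohm fluxes]{Schr\"odinger operators with infinitely many Aharonov--Bohm fluxes: the admissible boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a quantum particle in the plane with an arbitrary locally finite set of Aharonov--Bohm fluxes. We determine exactly which families of local boundary conditions give a self-adjoint Hamiltonian for every such set. They are the families of Pauli conditions of one fixed chirality with non-negative, possibly infinite, couplings. These are also the only families whose energy is bounded below uniformly over finite configurations. We further parametrize all self-adjoint extensions, with no separation assumption on the fluxes.
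\end{abstract}

\maketitle

\section{Introduction and Main Results}

An ideal solenoid acts on a charged particle through the phase acquired along loops around it \cite{AB}. This phase does not determine the dynamics, because a boundary condition at the solenoid is also needed. For one flux the possible conditions form a four-parameter family \cite{AT,DS}. For $N<\infty$ fluxes, Correggi and Fermi \cite{CF1} classified the self-adjoint realizations. In particular, they proved that every Hermitian matrix $B$ relating the singular and regular boundary values defines a self-adjoint operator which is bounded below.

Extended systems of vortices or anyons require $N=\infty$. Mine \cite{M1,M2} described the extensions for uniformly separated fluxes, and the deficiency indices were computed in \cite{CF2} under the same hypothesis. Particular realizations of Pauli type can be defined by quadratic forms in greater generality \cite{EV,GS}. For non-magnetic point interactions, the separation hypothesis was relaxed in \cite{KMN}. On the line, self-adjointness is known to fail in some cases without it \cite{CS,KM}.

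Here we drop all separation hypotheses and find the exact range of local boundary conditions for which the self-adjointness theorem of \cite{CF1} extends to $N=\infty$.

\subsection{The model}

Let $X\subset\C$ be locally finite, with intensities $\alpha_y\in(0,1)$ for $y\in X$. Let $\mathbf A$ be smooth and curl-free on $\C\setminus X$, with circulation $2\pi\alpha_y$ around $y$. Multiplication by $\exp(i\int\mathbf A)$ turns wave functions into \emph{sections}, that is, multivalued functions which gain the factor $e^{2\pi i\alpha_y}$ around $y$. It turns $(-i\nabla+\mathbf A)^2$ into
\[
H=-\Delta=-4\partial\db\qquad\text{on }\C\setminus X .
\]
We use this representation throughout. Let $\dom_{\min}$ be the graph closure of the smooth sections with compact support in $\C\setminus X$, and let $\dom_{\max}=\{\psi\in L^2: H\psi\in L^2\}$.

We need the following facts about a single flux \cite{AT,DS}; see also \cite[\S3]{Fe}. Center the coordinate at $y\in X$, and put $\alpha=\alpha_y$ and $\nu=1-\alpha$. Near $y$, each $\psi\in\dom_{\max}$ is the sum of an element of $\dom_{\min}$ and a unique \emph{model function}
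\begin{equation}\label{model}
q^+z^{-\nu}+q^-\bar z^{-\alpha}+\frac{w^+}{\nu}\,\bar z^{\nu}+\frac{w^-}{\alpha}\,z^{\alpha}.
\end{equation}
The signs $-$ and $+$ label the $s$-wave and the $p$-wave. Write $q_y=(q^+,q^-)$ and $w_y=(w^+,w^-)$. Then $\psi$ is locally in the Friedrichs domain if and only if $q_y=0$. If one of $\psi,\tilde\psi\in\dom_{\max}$ has bounded support, then
\begin{equation}\label{green}
\langle\psi,H\tilde\psi\rangle-\langle H\psi,\tilde\psi\rangle=4\pi\sum_{y}\big(q_y^*\tilde w_y-w_y^*\tilde q_y\big).
\end{equation}

\subsection{Local boundary conditions}

A \emph{type} is a pair $(\alpha,\Lambda)$, where $\alpha\in(0,1)$ and $\Lambda\subset\C^4$ is a Lagrangian plane for the form $q^*\tilde w-w^*\tilde q$. The \emph{rank} of $\Lambda$ is the dimension of its projection on the $q$ variables. The complete list of planes is as follows, with $b\in\R$:
\begin{itemize}
\item the Friedrichs condition $q=0$, also denoted by $P^\pm(\infty)$;
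\item the Pauli conditions $P^\pm(b)$ of chirality $\pm$, given by $q^\mp=0$ and $w^\pm=b\,q^\pm$;
\item the mixed conditions $q^-=t\,q^+$, $w^++\bar t\,w^-=b\,q^+$, with $t\in\C\setminus\{0\}$;
\item the rank two conditions $w=Bq$, with $B$ a Hermitian $2\times2$ matrix.
\end{itemize}
Complex conjugation exchanges $\alpha$ with $1-\alpha$, and $+$ with $-$.

A \emph{configuration} is a locally finite set $X$ with a type $(\alpha_y,\Lambda_y)$ at each point. Its Hamiltonian $H_X$ is $H$ on the domain
\[
\dom(H_X)=\{\psi\in\dom_{\max}:\ (q_y,w_y)\in\Lambda_y\text{ for all }y\in X\}.
\]

\subsection{Main results}

\begin{theorem}[Admissible boundary conditions]\label{main}
Let $\T$ be any set of types. The following statements are equivalent.
\begin{enumerate}[(a)]
\item $H_X$ is self-adjoint for every configuration $X$ with types in $\T$.
\item There is $C$ such that $H_X\geq-C$ for every finite configuration $X$ with types in $\T$.
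\item Either all conditions in $\T$ are of the form $P^+(b)$ with $0\le b\le\infty$, or all are of the form $P^-(b)$ with $0\le b\le\infty$.
\end{enumerate}
If they hold, then $H_X\geq0$ for every configuration with types in $\T$.
\end{theorem}

\begin{remark}[Comparison with finitely many fluxes]
Statement (c) puts no restriction on the intensities. Up to normalization, the rank two conditions are those given in \cite{CF1} by a matrix $B$ with one finite block per flux. None of them satisfies (a), however large and positive the block is. Taking $\T$ to be a single type shows that the failure already occurs for identical solenoids, of any prescribed intensity.
\end{remark}

All self-adjoint extensions, local or not, can still be described by boundary values.

\begin{theorem}[Self-adjoint extensions]\label{all}
Let $X$ be locally finite, with arbitrary intensities.
\begin{enumerate}[i)]
\item Inside $\dom_{\max}$, the domain of the Friedrichs extension $H_{\rm F}$ is $\{q=0\}$, and $\dom_{\min}=\{q=w=0\}$.
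\item Each element $G$ of $\mathcal N=\{G\in\dom_{\max}:(H+1)G=0\}$ is determined by the sequence $q(G)$. All finitely supported sequences occur, and the corresponding $G$ are dense in $\mathcal N$. For $\phi\in\dom(H_{\rm F})$ there is a unique $W\phi\in\mathcal N$ such that $\langle G,W\phi\rangle=4\pi\sum_yq_y(G)^*w_y(\phi)$ for all these $G$.
\item The self-adjoint extensions are in bijection with the pairs $(\mathcal K,\Theta)$, where $\mathcal K\subset\mathcal N$ is a closed subspace and $\Theta$ is self-adjoint in $\mathcal K$. With $P_{\mathcal K}$ the orthogonal projection, their domains are
\[
\{\phi+G:\ \phi\in\dom(H_{\rm F}),\ G\in\dom(\Theta),\ P_{\mathcal K}W\phi=\Theta G\}.
\]
\end{enumerate}
\end{theorem}

The sufficiency of (c) combines the factorization of Aharonov and Casher \cite{AC} with a classical cutoff argument \cite{Wi}. Theorem \ref{all} then follows from standard extension theory \cite{Gr}.

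The main work is the necessity of (c). For the attractive Pauli conditions ($b<0$), we arrange the fluxes in small regular polygons and construct a state that carries a current to infinity. We then show that in every other case, shrinking clusters can imitate either an attractive Pauli flux or an arbitrary point interaction.

\section{Proofs}

\subsection{The Pauli and Friedrichs conditions}\label{suff}

By \eqref{green}, $H_X$ is the adjoint of its restriction to sections of bounded support. Hence $H_X$ is self-adjoint if and only if $\Im\langle\psi,H\psi\rangle=0$ on $\dom(H_X)$. Moreover, if $\psi\in\dom(H_X)$ and $\Omega$ is a bounded region whose boundary avoids $X$, then
\begin{equation}\label{current}
-\Im\int_\Omega\bar\psi H\psi=\oint_{\partial\Omega}\Im(\bar\psi\,\partial_n\psi)\,ds=2\Re\oint_{\partial\Omega}\psi\,\partial\bar\psi\,dz .
\end{equation}
We call this quantity the current through $\partial\Omega$.

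On an open set in which all $q_y^-$ vanish, we have the distributional identity
\begin{equation}\label{pauli}
\partial(\bar\psi\,\db\psi)=|\db\psi|^2-\tfrac14\bar\psi H\psi+\pi\sum_y\bar q_y^+w_y^+\,\delta_y .
\end{equation}
For a model function plus a test section it follows from $\partial(1/\bar z)=\pi\delta_0$. It extends by density, since $\db$ is graph bounded on $\dom_{\min}$.

\begin{proof}[Proof of Theorem \ref{main}, part I: (c) implies (a) and (b)]
By conjugation we may assume $\Lambda_y=P^+(b_y)$ for all $y$. Test \eqref{pauli} against $\chi^2$, where $\chi=\chi_0(\cdot/R)$ is a smooth real cutoff. This gives
\begin{equation}\label{form}
\langle\chi^2\psi,H\psi\rangle=4\|\chi\db\psi\|^2+4\pi\sum_{b_y<\infty}\chi(y)^2b_y|q_y^+|^2+8\int\chi\,\partial\chi\,\bar\psi\,\db\psi .
\end{equation}
The last term is at most $CR^{-1}\|\psi\|\,\|\chi\db\psi\|$ in modulus. Since $b_y\ge0$, the real part of \eqref{form} shows that $\|\chi\db\psi\|$ stays bounded as $R\to\infty$. So the last term tends to zero, and $\langle\psi,H\psi\rangle\in[0,\infty)$.
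\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
i) If $q=0$, the preceding argument applies with both chiralities and gives $\nabla\psi\in L^2$. Thus $\{q=0\}$ is a self-adjoint domain contained in the Friedrichs form domain, so it equals $\dom(H_{\rm F})$. If also $w=0$, then $\chi\psi\in\dom_{\min}$ and $\chi\psi\to\psi$ in the graph norm. Conversely, $q$ and $w$ vanish on $\dom_{\min}$ by \eqref{green}.

ii) If $q(G)=0$, then $G=0$ by i). For $g\in\dom_{\max}$ of bounded support, the section $G=g-(H_{\rm F}+1)^{-1}(H+1)g$ lies in $\mathcal N$ and has $q(G)=q(g)$. By \eqref{green},
\[
\langle G,(H_{\rm F}+1)\phi\rangle=4\pi\sum_yq_y(G)^*w_y(\phi).
\]
If $(H_{\rm F}+1)\phi$ is orthogonal to all such $G$, then $\phi\in\dom_{\min}$, and so $(H_{\rm F}+1)\phi\perp\mathcal N$. This proves density, and it shows that $W=P_{\mathcal N}(H_{\rm F}+1)$.

iii) With this formula for $W$, the claim is the Kre\u{\i}n--Vishik--Birman parametrization of self-adjoint extensions relative to the invertible extension $H_{\rm F}+1$; see \cite[Ch.~II]{Gr}.
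\end{proof}

\subsection{Replacing a flux by a cluster}

We call a set of types \emph{unstable} if both (a) and (b) fail for it. As auxiliary types we also admit the \emph{point interactions}. These have $\alpha=0$, and their model functions are the multiples of $\log|z|+c$, for a fixed $c\in\R$.

A type of intensity $\alpha$ is a \emph{limit} of $\T$ if there are finite configurations $Y_k$ with types in $\T$ such that:
\begin{itemize}
\item $Y_k$ lies in a disc shrinking to $0$, and its total intensity is $\alpha$ modulo $1$;
\item each model function allowed by the type is an $L^2_{\rm loc}$ limit of harmonic sections $\varphi_k$ on $\C\setminus Y_k$ which satisfy the boundary conditions of $Y_k$.
\end{itemize}
The sections are compared outside the shrinking disc, where their monodromies agree. Inside it, the norm of $\varphi_k$ is required to tend to $0$.

\begin{lemma}[Substitution]\label{subst}
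If $\T$ becomes unstable after adding some of its limits, then $\T$ is unstable.
\end{lemma}

\begin{proof}
Let $X$ have types in the enlarged set, and let $\psi\in\dom(H_X)$. Near a point of an added type, write $\psi=\chi\varphi+\psi_1$. Here $\varphi$ is the model function and $\chi$ is a cutoff supported in a small disc. After an arbitrarily small change in the graph norm, $\psi_1$ vanishes near the point.

Replace the point by a translate of $Y_k$, and $\chi\varphi$ by $\chi\varphi_k$. By harmonicity $\varphi_k\to\varphi$ smoothly on the support of $\nabla\chi$. So $\psi$ and $H\psi$ change arbitrarily little in $L^2$. Do this at every point of an added type, with summable errors. The new configuration is locally finite, and finite if $X$ is. Both $\|\psi\|$ and $\langle\psi,H\psi\rangle$ change as little as we wish.
\end{proof}

We may therefore add limits to $\T$, finitely many times in succession, when proving instability.

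\begin{lemma}[Point interactions]\label{points}
The set of all point interactions is unstable. Moreover, (a) fails for $\T$ if every point interaction is a limit of $\T$ in the weaker sense that the total intensities only tend to $0$ modulo $1$.
\end{lemma}

\begin{proof}
For $\zeta=\xi+i\eta$ put
\[
F(\zeta)=\sum_{k\in\Z+1/4}|k|^{-1}e^{2\pi ik\xi-2\pi|k\eta|}.
\]
Poisson summation gives $-\Delta F=4\pi\sum_ni^n\delta_n$. We have $F(\zeta+1)=iF(\zeta)$ and $F(-\bar\zeta)=\overline{F(\zeta)}$. So $F$ satisfies a point interaction condition at each integer. Its current through the line $\xi=\mathrm{const}\notin\Z$ is thus independent of $\xi$. Averaging over $\xi$ shows that it equals $\sum_k\operatorname{sgn}(k)k^{-2}>0$.

Let $\psi(z)=\chi_1(\Re z)\chi_2(\Im z)F(e^z)$. Here $\chi_1$ rises from $0$ to $1$ on $[1/4,1/2]$, and $\chi_2\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $\psi$ satisfies point interaction conditions at the points $\log n$, $n\ge2$. It lies in $L^2$, because the area element becomes $|\zeta|^{-2}d\xi\,d\eta$. Also $H\psi\in L^2$, because $F$ decays exponentially in $|\eta|$. The currents through the curves $\Re e^z=n+1/2$ have a non-zero limit, so (a) fails by \eqref{current}. The eigenfunctions $K_0(\lambda|z|)$, $\lambda\to\infty$, show that (b) fails.

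For the last claim we substitute into this $\psi$. Suppose that a cluster has total intensity $\sigma$ modulo $1$, with $\sigma$ small. We use $\chi\varphi_k+e^{i\sigma\vartheta}\psi_1$. Here $\vartheta$ is a multivalued function on the punctured strip $|\Im z|<1$. It equals the polar angle on the support of $\chi$, and it is locally constant outside a thin vertical slab. This gives the correct monodromies on the strip, which contains the support of $\psi$. The additional error is $O(\sigma)$, so the errors can again be made summable.
\end{proof}

\subsection{Attractive Pauli conditions}

In this subsection every flux has type $(\alpha,P^+(b))$ with $b<0$.

\begin{lemma}[Regular polygons]\label{polygon}
There is $N_0$ with the following property. Let $N\ge N_0$, $\eps>0$, $|p|\le4$ and $p+N\alpha\in\Z$. Put
\[
\tau=N^{1-2\alpha}\eps^{-2\nu}/|b| .
\]
There is a harmonic section $u_p$ on $\C\setminus\{z^N=1\}$ such that $u_p(z/\eps)$ satisfies $P^+(b)$ at the points $z^N=\eps^N$. It obeys $\|u_p\|_{L^2(|z|<2)}\le C(1+\tau)$ and, for $|z|\ge2$,
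\begin{equation}\label{up}
u_p(z)=z^{-p-1}\left[\frac{|z|^{2p+2}-1}{p+1}+\mu-\tau\right]+O\big((1+\tau)|z|^{-N/3}\big).
\end{equation}
Here $\mu=O(1/N)$ is real and independent of $\eps$, and the constants depend only on $\alpha$. For $p=-1$ the quotient means $\log|z|^2$.
\end{lemma}

\begin{proof}
Let $j=p+N\alpha$ and $\gamma=(j+1)/N$. For large $N$ we have $0\le j<N$, and $\gamma$ is close to $\alpha$. Define
\begin{gather*}
\kappa=z^j(z^N-1)^{-\alpha},\qquad \rho(v)=|v|^{2\gamma}|v-1|^{-2\alpha}-|v|^{2\gamma-2\alpha}\mathbf 1_{|v|>1},\\
\Psi(z)=\frac{|z|^{2p+2}-1}{p+1}\mathbf 1_{|z|>1}+\frac1{\pi N}\int_\C\frac{z^N}{z^N-v}\,\frac{\rho(v)}{|v|^2}\,d^2v,\qquad
u_p=\frac1{z\kappa}\Big(\Psi-\frac{\tau z^N}{z^N-1}\Big).
\end{gather*}
Then $\bar z\,\db\Psi=|z\kappa|^2$, so $\db u_p=\bar\kappa$. Hence $u_p$ is harmonic away from $0$ and the vertices.

Near $0$, let $K=\int_0^z\kappa$. The function $\Psi-z\kappa\bar K$ is holomorphic, vanishes at $0$, and is invariant under rotation by $2\pi/N$. It is therefore $O(z^N)$, and $u_p$ is regular at $0$.

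At a vertex, $\Psi/(z\kappa)$ tends to $0$, so $q^-=0$. From $\db u_p=\bar\kappa$ we get $|w^+|^2=N^{-2\alpha}$. The pole of $\kappa u_p$ gives $\bar w^+q^+=-\tau/N$. Thus $w^+=b\eps^{2\nu}q^+$, which is $P^+(b)$ after rescaling.

We have $\rho=O(|v|^{2\gamma})$ at $0$ and $\rho=O(|v|^{-3/4})$ at infinity. So for $|z|\geq 2$ the integral term in $\Psi$ equals $\mu+O(|z|^{-N/2})$, with $\mu=(\pi N)^{-1}\int\rho|v|^{-2}$. This proves \eqref{up}.

Finally, $|\Psi/(z\kappa)|$ is subharmonic, hence uniformly bounded on $|z|\le2$. The section $z^{N-1-j}(z^N-1)^{-\nu}$ is uniformly square integrable there, because $\nu<1$.
\end{proof}

\begin{proposition}[Attractive Pauli conditions]\label{attr}
Each type $(\alpha,P^\pm(b))$ with $b<0$ is unstable.
\end{proposition}

\begin{proof}
By conjugation it suffices to treat $P^+(b)$.

\emph{Step 1: (b) fails.} Fix $n>1/\nu$ and let $h=(z^n-\eps^n)^{-\nu}\in L^2$. At each vertex $y$ add $bq_y^+(\bar z-\bar y)^\nu/\nu$, cut off at radius $r$. The result satisfies $P^+(b)$, and its $\db$-derivative has norm $O(r^\nu)$. By \eqref{form}, its Rayleigh quotient tends to
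\[
4\pi b\sum_y|q_y^+|^2/\|h\|^2=-c\,\eps^{2\nu-2},\qquad c>0,
\]
as $r\to0$. This is unbounded below as $\eps\to0$.

\emph{Step 2: (a) fails if $\alpha>1/2$.} Fix $c\in\R$. There are arbitrarily large $N$ with $N\alpha+\sigma\in\Z$ and $|\sigma|\le1/N$. Put $\eps_1=N^{-(2\alpha-1)/(2\nu)}$. For large $N$, the intermediate value theorem gives $\eps\in(\eps_1^2,\eps_1)$ with $\tau=-2\log\eps-2c$. We have $\sigma\log^2\eps\to0$ and $\eps\tau\to0$. So Lemma \ref{polygon} yields
\[
\tfrac12u_{\sigma-1}(z/\eps)\to\log|z|+c\qquad\text{in }L^2_{\rm loc}.
\]
Now apply Lemma \ref{points}.

\emph{Step 3: a comparison section for $\alpha\le1/2$.} To each unit lattice square attach an integer $R\ge1$ comparable to one plus its distance from $0$. Divide that square into equal squares of side $R^{-5}$. This gives cells $Q_j$ with centers $z_j$ and sides $\delta_j=R_j^{-5}$.

Fix a small $c>0$. Dirichlet's approximation theorem, applied to $N_0\alpha$, gives $N_j$ and $\sigma_j$ with
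\[
N_0\le N_j\le C\delta_j^{-4},\qquad N_j\alpha+\sigma_j\in\Z,\qquad|\sigma_j|\le c\,\delta_j^4 .
\]
In particular $\sum|\sigma_j|=O(c)$. Put
\[
\kappa=z\prod_j(1-z/z_j)^{\sigma_j},\qquad
\Phi=\frac iz+\frac1\pi\sum_j\int_{Q_j}|\kappa(v)|^2\Big(\frac1{z-v}-\frac1{z-z_j}\Big)d^2v,\qquad\psi_0=\frac\Phi\kappa .
\]
Away from $0$ and the $z_j$ we have $\db\Phi=|\kappa|^2$. So $\db\psi_0=\bar\kappa$, and $\psi_0$ is harmonic there.

Let $z$ be large and outside the discs $|z-z_j|<\delta_j/8$. Then $\big|\log|1-z/z_j|\big|\le C\log|z|$ for every $j$. For small $c$ this gives $|z|^{0.9}\le|\kappa|\le|z|^{1.1}$. The $j$-th term of $\Phi$ is $O(R_j^{2.2}\delta_j^3|z-z_j|^{-2})$, and summation gives
\begin{equation}\label{Phi}
\Phi=i/z+O(|z|^{-2}),\qquad\psi_0=O(|z|^{-1.9}).
\end{equation}

\emph{Step 4: insertion of the polygons.} Fix a distant cell, center the coordinate at $z_j$, and drop the index. In this cell $\kappa=z^\sigma g$, with $g$ holomorphic and $|g|\asymp|g(0)|$. Hence, for $|z|<\delta/2$,
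\begin{equation}\label{expand}
\psi_0=\overline{g(0)}\Big(\frac{\bar z^{1+\sigma}}{1+\sigma}-Az^{-1-\sigma}\Big)+\sum_{m\ge0}a_m\Big(\frac z\delta\Big)^{m-\sigma}+\sum_{m\ge2}c_m\Big(\frac{\bar z}\delta\Big)^{m+\sigma}.
\end{equation}
Here $A=\pi^{-1}|g(0)|^{-2}\int_Q|\kappa|^2\asymp\delta^2$. By \eqref{Phi} on the circle $|z|=\delta/3$, we have $|a_m|,|c_m|\le C3^mR^{-1.9}$.

Choose $\eps$ so that
\[
\eps^{2+2\sigma}\big(\tau+(1+\sigma)^{-1}-\mu\big)=A,
\]
where $\mu$ belongs to $u_\sigma$. Since $\eps^2\tau=N^{1-2\alpha}\eps^{2\alpha}/|b|$ and $\alpha\le1/2$, there is a solution with $\delta^C\le\eps\le C\delta^2$. For it, $\eps^\sigma\asymp1$ and $\tau\asymp(\delta/\eps)^2$. Place fluxes at the points $z^N=\eps^N$.

In \eqref{expand}, replace the first bracket by $\eps^{1+\sigma}u_\sigma(z/\eps)$. Also make the replacements
\begin{align*}
(z/\delta)^{m-\sigma}&\ \longmapsto\ -\tau^{-1}(\eps/\delta)^{m-\sigma}u_{\sigma-1-m}(z/\eps),\qquad m=0,1,2,\\
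(\bar z/\delta)^{2+\sigma}&\ \longmapsto\ (2+\sigma)(\eps/\delta)^{2+\sigma}u_{\sigma+1}(z/\eps).
\end{align*}
Multiply the terms with $m\ge3$ by a cutoff which vanishes for $|z|\le2\eps$ and equals $1$ for $|z|\ge4\eps$. The result satisfies $P^+(b)$ at all $N$ fluxes. Glue it to $\psi_0$ by a cutoff on $\delta/8\le|z|\le\delta/4$, and call the outcome $\psi$.

Only the two cutoffs contribute to $H\psi$. The inner one contributes an $L^2$ norm of at most $CR^{-1.9}\eps^2\delta^{-3}\le CR^{-1.9}\delta$. For $|z|\asymp\delta$, formula \eqref{up} shows that the replacements change $\psi_0$ by a harmonic section of size $O(R^{-1.9}\delta^2\log R)$. So the outer one contributes $O(R^{-1.9}\delta\log R)$.

By Lemma \ref{polygon}, the first replaced term has $L^2(Q)$ norm $O(R^{1.1}\delta^2\log R)$, and the other terms have norm $O(R^{-1.9}\delta)$. Altogether,
\[
\int_Q\big(|\psi|^2+|H\psi|^2\big)\le CR^{-3.8}(\log R)^2\,|Q|,
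\]
which is summable over the cells.

Finally, remove the finitely many cells that were not treated, using a cutoff which is locally constant near the fluxes. We obtain a locally finite configuration $X$ and a section $\psi\in\dom(H_X)$. On the boundary of a large lattice square we have $\psi=\psi_0$. By \eqref{current} and \eqref{Phi}, the current through it is $2\Re\oint\Phi\,dz\to-4\pi$. Hence $\Im\langle\psi,H\psi\rangle=4\pi$, and (a) fails.
\end{proof}

\subsection{Zero-energy solutions for finite clusters}

Let $Y$ consist of $N<\infty$ fluxes with non-integer total intensity $S$. Let $\alpha_\infty$ be the fractional part of $S$, and let $\nu_\infty=1-\alpha_\infty$. Denote by $\Sol(Y)$ the space of locally square integrable harmonic sections which are $o(|z|)$ at infinity.

Near infinity, each $\varphi\in\Sol(Y)$ is a model function \eqref{model} of intensity $\alpha_\infty$ plus a square integrable remainder. We write $(q_\infty,w_\infty)$ for its coefficients, and call $\varphi$ \emph{decaying} if $w_\infty=0$. Green's formula reads
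\begin{equation}\label{greenY}
q^*\tilde w-w^*\tilde q=q_\infty^*\tilde w_\infty-w_\infty^*\tilde q_\infty,\qquad q=(q_y)_{y\in Y},\quad w=(w_y)_{y\in Y}.
\end{equation}

\begin{lemma}[Solution space]\label{space}
The map $\varphi\mapsto(q,w_\infty)$ is an isomorphism of $\Sol(Y)$ onto $\C^{2N+2}$. Its inverse is locally real analytic in the positions and intensities.
\end{lemma}

\begin{proof}
If $q=0$ and $w_\infty=0$, integration by parts gives $\nabla\varphi=0$, and so $\varphi=0$. For the dimension, note that $\varphi\in\Sol(Y)$ exactly when
\[
\partial\varphi=P\prod_y(z-y)^{\alpha_y-2},\qquad\partial\bar\varphi=Q\prod_y(z-y)^{-\alpha_y-1},
\]
with polynomials satisfying $\deg P<2N-S$ and $\deg Q<N+S$. These have $3N+1$ coefficients. Each pair $(P,Q)$ defines a closed one-form, and this form must be exact.

The first cohomology of $\C\setminus Y$ with our non-trivial monodromies has dimension $N-1$, by the Euler characteristic (compare \cite[\S2]{DM}). So exactness amounts to $N-1$ linear period conditions, and $\dim\Sol(Y)\ge2N+2$. Equality follows from injectivity. The period conditions therefore have constant rank, and their coefficients are real analytic.
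\end{proof}

We write $|\varphi|_{\Sol}=|q|+|w_\infty|$. For decaying solutions $w=-Mq$, where $M=M(Y)$ is Hermitian by \eqref{greenY}. This is the Weyl matrix at zero energy, and we denote its blocks by $M_{\pm\pm}$. If $\varphi$ is decaying and $q^-=0$, then \eqref{pauli} gives
\begin{equation}\label{pos}
\pi\,(q^+)^*M_{++}\,q^+=\|\db\varphi\|^2 .
\end{equation}
Thus $M_{++}\ge0$, and its kernel corresponds to the decaying holomorphic sections. The same holds for $M_{--}$ and antiholomorphic sections.

Passing from $\varphi$ to $\varphi(\cdot/\eps)$ transforms the coefficients, at each flux and at infinity, by
\[
D_\eps(q^+,q^-,w^+,w^-)=(\eps^\nu q^+,\eps^\alpha q^-,\eps^{-\nu}w^+,\eps^{-\alpha}w^-).
\]
So $\varphi(\cdot/\eps)$ satisfies the conditions of $\eps Y$ when $\varphi$ satisfies the \emph{rescaled conditions} $D_\eps^{-1}\Lambda_y$. For a mixed type these are
\begin{equation}\label{mixed}
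q^-=s\,q^+,\qquad w^++\bar s\,w^-=b\eps^{2\nu}q^+,\qquad s=t\,\eps^{\nu-\alpha}.
\end{equation}

As $\eps\to0$, the rescaled conditions always converge to conditions of the form $q\in V$, $w\perp V$, where $V=\bigoplus_yV_y$. Let $M_V$ be the compression of $M$ to $V$. A \emph{bound state} is a non-zero $\varphi\in\Sol(Y)$ which satisfies these limit conditions and has $q_\infty=w_\infty=0$.

We call $Y$ \emph{regular} if it contains no mixed type with $\alpha\ne1/2$. In that case the rescaled conditions read $q\in V$, $w-B_\eps q\perp V$, with Hermitian $B_\eps\to0$.

\begin{lemma}[Shrinking clusters]\label{shrink}
Fix the types of the $N$ fluxes, all in $\T$. In i) and ii), let $Y_\eps\to Y$ along a sequence $\eps\to0$.
\begin{enumerate}[i)]
\item Let $\varphi_\eps\in\Sol(Y_\eps)$ satisfy $\eps|\varphi_\eps|_{\Sol}\to0$, and suppose that $D_\eps(q_\infty,w_\infty)$ converges. Then $\varphi_\eps(\cdot/\eps)$ converges in $L^2_{\rm loc}$ to the corresponding model function.
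\item Suppose that $Y$ has no bound state. For small $\eps$, the vectors $D_\eps(q_\infty,w_\infty)$ of the solutions of the rescaled conditions form a Lagrangian plane. Every limit point of these planes is a limit of $\T$.
\item If $Y$ is regular and $M_V$ is invertible, then the Friedrichs type of intensity $\alpha_\infty$ is a limit of $\T$.
\item Consider a compact path of regular configurations without bound states. Suppose that $M_V>0$ at one end and that $M_V$ has a negative eigenvalue at the other. Then some limit of $\T$ contains a vector with $w=-q\ne0$. If $\dim\ker M_V\le1$ along the path, this limit has rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The norm of $\varphi_\eps$ in a fixed large disc is $O(|\varphi_\eps|_{\Sol})$, and so is the norm of the remainder outside it. Rescaling multiplies both norms by $\eps$.

ii) The solutions form a space of dimension at least $2$. By compactness they satisfy $|\varphi|_{\Sol}\le C|(q_\infty,w_\infty)|$. Their data at infinity are isotropic by \eqref{greenY}, so they form a Lagrangian plane. If $D_\eps(q_\infty,w_\infty)$ is bounded, then $|\varphi|_{\Sol}\le C\eps^{-\max(\alpha_\infty,\nu_\infty)}$, and i) applies.

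iii) The matrices $M_V+B_\eps$ have bounded inverses. So for each $(a,a')\in\C^2$ there is a bounded family of solutions with
\begin{equation}\label{winf}
w_\infty=(\eps^{\nu_\infty}a,\ \eps^{\alpha_\infty}a').
\end{equation}
Then $D_\eps(q_\infty,w_\infty)\to(0,0,a,a')$, and i) applies.

iv) Replace the condition $w_\infty=0$ by $w_\infty=-Eq_\infty$, with $E$ small and Hermitian. The solutions are still parametrized by $q$. They satisfy $w=-M^Eq$, where $M^E=M+O(\|E\|)$ is Hermitian.

Take $E=\operatorname{diag}(\eps^{2\nu_\infty},\eps^{2\alpha_\infty})$. For small $\eps$, the lowest eigenvalue of $M^E_V+B_\eps$ vanishes at some configuration $Y_\eps$ on the path. The plane in ii) then contains a unit vector with $w=-q$. This property passes to the limit along a subsequence on which $Y_\eps\to Y$.

If the limit had rank two, the planes would be graphs $w=B'_\eps q$ with $B'_\eps$ bounded. Their images under $D_\eps^{-1}$ would converge to $\{w_\infty=0\}$. This would give $\dim\ker M_V(Y)\ge2$.
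\end{proof}

\begin{lemma}[A negative direction]\label{neg}
Let a finite configuration $Y_0$ carry a holomorphic section $h\in L^2_{\rm loc}$ which is bounded at infinity, with $q(h)\in V$ and $w(h)\not\perp V$. Add Friedrichs fluxes sufficiently far away, so that the total intensity is not an integer. Then $M_V$ has a negative eigenvalue. The same holds for antiholomorphic $h$.
\end{lemma}

\begin{proof}
On sections in $\dom_{\max}$ of bounded support, consider the form
\[
\mathfrak q[\psi,\tilde\psi]=\langle\psi,H\tilde\psi\rangle-4\pi q^*\tilde w .
\]
It is Hermitian by \eqref{green}. For logarithmic cutoffs $\chi$ tending to $1$, identity \eqref{pauli} gives $\mathfrak q[\chi h]=4\|h\db\chi\|^2\to0$.

Fix a section $g$ of bounded support with $q(g)\in V$ and $q(g)^*w(h)\neq0$. Then $\mathfrak q[g,\chi h]$ is eventually a non-zero constant. Hence some $\psi=\chi h+\lambda g$ has $\mathfrak q[\psi]<0$. This is unaffected by fluxes outside a disc containing the support of $\psi$.

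In the enlarged configuration, let $\varphi$ be the decaying solution with the same $q$ as $\psi$. Green's formula gives $\mathfrak q[\psi]=\|\nabla(\psi-\varphi)\|^2+4\pi q^*Mq$, so $q^*Mq<0$.
\end{proof}

\subsection{The remaining boundary conditions}

\begin{lemma}[Auxiliary Friedrichs fluxes]\label{fried}
Every mixed or rank two type has a Friedrichs type as a limit.
\end{lemma}

\begin{proof}
By conjugation assume $\alpha\le1/2$. We first find $Y$ for which both $M$ and $M_{-+}$ are invertible.

For $\alpha<1/2$ take $Y=\{\pm1\}$. The decaying holomorphic sections $P(z)(z^2-1)^{-\nu}$, with $\deg P\le1$, realize all values of $q^+$. Hence $M_{++}=0$. For these sections, $w^-=0$ means $P'(\pm1)=\pm\nu P(\pm1)/2$, which forces $P=0$. So $M_{-+}$ is invertible, and therefore $M$ is too.

For $\alpha=1/2$ take the zeros of $\Pi=z^3-1$. We must show that a decaying $\varphi$ vanishes if $w^-=0$ and either $w^+=0$ or $q^-=0$. We have $\partial\varphi=P\,\Pi^{-3/2}$ with $\deg P\le3$. The condition $w^-=0$ says that $\Pi$ divides $zP'-3P/2$. So $P$ is a multiple of $1+z^3$. Likewise, $\partial\bar\varphi$ is a multiple of $(1+z^3)\Pi^{-3/2}$ if $w^+=0$, and of $\Pi^{-1/2}$ if $q^-=0$.

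Rotation by $2\pi/3$ thus multiplies $\partial\varphi\,dz$ and $\db\varphi\,d\bar z$ by different factors. Both forms are therefore exact, and
\[
\varphi=P_1\Pi^{-1/2}+\overline{P_2\Pi^{-1/2}},\qquad\deg P_i\le1 .
\]
Now $w^-=0$ means $zP_1'=P_1/2$, so $P_1=0$. Similarly, each of $w^+=0$ and $q^-=0$ gives $P_2=0$.

For a rank two type, Lemma \ref{shrink} iii) now gives the result.

For a mixed type, write $w=-Mq+Gw_\infty$ on $\Sol(Y)$. Then \eqref{mixed} becomes
\begin{equation}\label{sys}
\big(M_{++}+sM_{+-}+\bar sM_{-+}+|s|^2M_{--}+b\eps^{2\nu}\big)q^+=(Gw_\infty)^++\bar s\,(Gw_\infty)^- .
\end{equation}
Rotating $Y$ is equivalent to changing $\arg t$. For any fixed matrix $L$, the function $\det(L+tM_{+-}+\bar tM_{-+})$ is a trigonometric polynomial in $\arg t$. It is not identically zero, since $\det M_{-+}\ne0$. So, after a rotation, the matrix in \eqref{sys} divided by $|s|$ has an invertible limit. For $\alpha=1/2$ we conclude as before.

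For $\alpha<1/2$, the solutions with $q=0$ and $w_\infty^+=0$ are the multiples of $(z^2-1)^\alpha$. Hence $(Gw_\infty)^+=O(|w_\infty^+|)$. The solution of \eqref{sys} therefore obeys
\[
|\varphi|_{\Sol}\le C\big(|w_\infty^-|+|w_\infty^+|/|s|\big).
\]
Since $\nu_\infty=1-2\alpha=\nu-\alpha$, this is bounded for the data \eqref{winf}. Lemma \ref{shrink} i) completes the proof.
\end{proof}

Once a Friedrichs intensity is available, Lemma \ref{shrink} iii) with $V=\{0\}$ provides all its non-integer positive multiples modulo $1$. These meet $(0,1/2]$. They also meet every open interval of length $1/2$ which contains $1/2$.

\begin{proposition}[Mixed conditions]\label{pmixed}
Every mixed type is unstable.
\end{proposition}

\begin{proof}
Assume $\alpha\le1/2$. Put the given flux at $0$, and an available Friedrichs flux of intensity $\beta\le1/2$ at a point $y$ with $|y|=1$.

\emph{The case $\alpha<1/2$.} Here $\alpha_\infty=\alpha+\beta$ and $\nu_\infty=\nu-\beta$. A solution with $q_y=0$ has
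\begin{equation}\label{kap}
\partial\bar\varphi=Q(z)\,z^{-\alpha-1}(1-z/y)^{-\beta},\qquad\deg Q\le1,
\end{equation}
and $Q$ is determined by $(q_0^-,w_0^+)$. The limit conditions $q^-_0=w^+_0=0$ thus leave only the holomorphic sections $P(z)z^{-\nu}(1-z/y)^\beta$ with $\deg P\le1$. These are determined by $(q_\infty^+,w_\infty^-)$, so there is no bound state. The choice $P=1$ shows that the block of $M$ at the origin has $M_{++}=0$ and $M_{-+}=\alpha\beta/y$.

Use $M^E$ as in the proof of Lemma \ref{shrink}, with $E=\operatorname{diag}(c\,\eps^{2\nu_\infty},0)$ and $c>0$. A non-zero solution of \eqref{mixed} with $w_\infty=-Eq_\infty$ exists when the real number
\[
(1,\bar s)\,M^E\,(1,s)^{\mathsf T}+b\eps^{2\nu}=2\alpha\beta\Re(\bar s/y)+O(c\,\eps^{2\nu_\infty})+o(|s|)
\]
vanishes. Since $2\nu_\infty\ge\nu-\alpha$, it changes sign as $y$ goes round the circle, provided $c$ and $\eps$ are small. By Lemma \ref{shrink} ii), we obtain a limit $\Lambda'$ which contains a non-zero vector with $w^-=0$ and $w^+=-cq^+$.

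We claim that $q^-=0$ on $\Lambda'$. Consider solutions for which $D_\eps(q_\infty,w_\infty)$ is bounded. They satisfy
\[
|\varphi|_{\Sol}\le C(|q_\infty^+|+|w_\infty^-|)\le C\eps^{-\nu_\infty}.
\]
By \eqref{mixed} and \eqref{kap}, $|q_\infty^-|\le C|s|\,|\varphi|_{\Sol}$. Hence $\eps^{\alpha_\infty}q_\infty^-=O(\eps^{2\beta})$, which proves the claim. It follows that $\Lambda'=P^+(-c)$, and Proposition \ref{attr} applies.

\emph{The case $\alpha=1/2$.} Now $\beta=1/2$. Put
\[
h=z^{-1/2}(1-z/y)^{1/2},\qquad\ell=2\log\big|\sqrt z+\sqrt{z-y}\big|,\qquad\varphi=h+t\bar h+m\ell .
\]
The section $\ell$ has $q=0$ and equals $\log|4z|+O(1/|z|)$ at infinity. The section $h+t\bar h$ has a limit $a$ at infinity, with $|a|^2=1+|t|^2-2\Re(\bar t/y)$. Green's formula for these two sections gives $w_0^+(\ell)+\bar t\,w_0^-(\ell)=\bar a/2$. Also $w_0^-(h)=-1/(4y)$. So $\varphi$ satisfies \eqref{mixed} when
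\[
\frac ma=\frac{\Re(\bar t/y)+2b\eps}{|a|^2}.
\]
Fix $c\in\R$. For small $\eps$ we can choose $y$ near a zero of $\Re(\bar t/y)$ so that $a/m=c+\log(\eps/4)$. Then $m^{-1}\varphi(z/\eps)$ tends to $\log|z|+c$, with an $L^2_{\rm loc}$ error $O(\eps|\log\eps|^{3/2})$. So all point interactions are limits, and Lemma \ref{points} applies.
\end{proof}

\begin{proposition}[Rank two conditions]\label{ptwo}
Every type of rank two is unstable.
\end{proposition}

\begin{proof}
Choose an available Friedrichs intensity $\beta$ with $1<\alpha+2\beta<2$. Put the given flux at $0$, and Friedrichs fluxes of intensity $\beta$ at $1$ and at $y\le-1$. Then $M_V$ is a $2\times2$ matrix.

The choice of $\beta$ excludes decaying holomorphic or antiholomorphic sections with $q\in V$. By \eqref{pos}, the diagonal entries of $M_V$ are therefore positive, and $\dim\ker M_V\le1$. For $y=-1$, the symmetry $z\mapsto-z$ makes $M_V$ diagonal, so $M_V>0$.

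For large $|y|$, the matrix $M_V$ has a negative eigenvalue. This follows from Lemma \ref{neg}, applied to $z^{-\nu}(1-z)^\beta$ if $\alpha+\beta\le1$, and to $\bar z^{-\alpha}(1-\bar z)^{1-\beta}$ otherwise.

There is no bound state at $y=-1$, since $M_V>0$ there. For $y<-1$, a bound state would have $\nabla\varphi=o(|z|^{-2})$. Hence
\[
\partial\varphi=c_1z^{\alpha-2}\big((z-1)(z-y)\big)^{\beta-1},\qquad
\partial\bar\varphi=c_2z^{-\alpha-1}\big((z-1)(z-y)\big)^{-\beta},
\]
with constants $c_i$. The limit condition $w_0=0$ gives $c_i(1+1/y)=0$, so $\varphi=0$.

Lemma \ref{shrink} iv) now gives a rank one limit containing a vector with $w=-q\neq0$. This limit is either mixed or an attractive Pauli type. We conclude by Proposition \ref{pmixed} or Proposition \ref{attr}.
\end{proof}

\begin{proposition}[Opposite chiralities]\label{popp}
Let $0\le b_1,b_2<\infty$. The set consisting of $(\alpha_1,P^+(b_1))$ and $(\alpha_2,P^-(b_2))$ is unstable.
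\end{proposition}

\begin{proof}
By conjugation assume $\alpha_1+\alpha_2\le1$. We refer to the two types as $+$ and $-$.

\emph{Step 1: a Friedrichs flux.} Put a $+$ flux at $0$ and a $-$ flux at $1$. If $\alpha_1+\alpha_2=1$, add a second $+$ flux at $-1$. In both cases there is, up to a factor, exactly one decaying holomorphic section $h$ with $q\in V$. It has $w_1^-(h)\ne0$.

Suppose $M_Vq=0$. Pairing with $q(h)$ gives $q_1^-=0$. Then $q$ is a multiple of $q(h)$ by \eqref{pos}, and hence $q=0$. By Lemma \ref{shrink} iii), a Friedrichs type is available. Its intensity is $\beta=\alpha_1+\alpha_2$ in the first case and $\beta=\alpha_1$ in the second.

\emph{Step 2: a change of sign.} From now on we use one $+$ flux, one $-$ flux, and $n$ Friedrichs fluxes of intensity $\beta$. We take $n$ large and the total intensity non-integer. As in the previous proof, the $2\times2$ matrix $M_V$ always has positive diagonal entries.

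Place the $+$ and $-$ fluxes at $0$ and $1$. If the other fluxes are far away, then $\det M_V<0$, by Lemma \ref{neg} applied to $z^{\alpha_1-1}(z-1)^{\alpha_2}$.

Suppose instead that the Friedrichs fluxes fill $\delta\Z^2\cap\{1/4<|z|<3/4\}$. We add one distant flux if the total would be an integer. Take real smooth functions with $\chi_1^2+\chi_2^2=1$, with $\chi_1(0)=1$ and $\chi_2(1)=1$, and with gradients supported in $\Omega=\{1/3\le|z|\le2/3\}$. For a decaying solution with $q\in V$, identity \eqref{pauli} and its conjugate give
\[
\pi q^*Mq\ge\|\db(\chi_1\varphi)\|^2+\|\partial(\chi_2\varphi)\|^2-C\int_\Omega|\varphi|^2 .
\]
The sections $g_1=z\chi_1\varphi$ and $g_2=(1-1/\bar z)\chi_2\varphi$ are locally in the Friedrichs form domain and decay at infinity. So $\|\nabla g_i\|=2\|\db g_i\|=2\|\partial g_i\|$. The first two terms on the right are therefore at least $c\sum_i\|\nabla g_i\|^2$.

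On the disc of radius $\delta$ around a grid point $y$, the Hardy inequality of \cite{LW} states that
\[
\int|\nabla g|^2\ge\min(\beta,1-\beta)^2\int|z-y|^{-2}|g|^2 .
\]
These discs cover $\Omega$ with bounded overlap. Hence $\pi q^*Mq\ge(c\delta^{-2}-C)\int_\Omega|\varphi|^2$, and $M_V>0$ for small $\delta$. Fix such a $\delta$, and with it $n$.

Join the two configurations by a real analytic path. By Lemma \ref{space}, $\det M_V$ changes sign at an isolated zero $Y_*$ on this path. The kernel of $M_V(Y_*)$ corresponds to a single decaying solution $\varphi\neq0$.

\emph{Step 3: avoiding bound states.} View $\varphi$ on the Riemann sphere, where infinity is one more Friedrichs flux. We claim that $w\neq0$ at one of the Friedrichs points. Otherwise each of the multivalued holomorphic differentials $\partial\varphi\,dz$ and $\partial\bar\varphi\,dz$ has positive order at every flux but one, where its order exceeds $-2$. The orders of a non-zero differential add up to $-2$. So both differentials would vanish, a contradiction.

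Send such a point to infinity by a M\"obius map which depends continuously on the configuration. This preserves harmonicity and the condition $q\in V$, and it changes $M_V$ by a congruence. The image of $Y_*$ has no bound state, since now $q_\infty(\varphi)\ne0$. The same is true on a short piece of the path around it, at whose ends $\det M_V$ has opposite signs.

If the old point at infinity has become finite, its intensity is a negative multiple of $\beta$ modulo $1$. For rational $\beta$ this intensity is available. For irrational $\beta$ we replace it by a nearby available one, which preserves the two signs and the absence of bound states.

Lemma \ref{shrink} iv) gives a limit containing a vector with $w=-q\ne0$. This limit is unstable by Proposition \ref{attr}, \ref{pmixed} or \ref{ptwo}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}, part II]
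Suppose that (c) fails. Then $\T$ contains an attractive Pauli type, a mixed type, a type of rank two, or two Pauli types of opposite chirality with finite non-negative couplings. By Propositions \ref{attr}, \ref{pmixed}, \ref{ptwo} and \ref{popp} respectively, both (a) and (b) fail. Together with \S\ref{suff}, this proves the theorem.
\end{proof}

\end{document}
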